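\documentclass[aps,pre,amsmath,amssymb]{revtex4-1}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sinc}{\operatorname{sinc}}
\begin{document}
\title{An exponential law for sound damping and elastic heterogeneity in size-disordered crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations of a binary solid undergoing amorphisation indicate that the sound damping $\Gamma$ grows exponentially with the spread $\delta G$ of the local shear moduli [Mizuno H, Mossa S, Barrat JL (2014) PNAS {\bf 111}:11949]. Theories based on fluctuating elasticity predict instead $\Gamma\propto\delta G^2$. We derive an exponential law from the pair potential, at leading order in the size misfit $\varepsilon$, for a face-centered cubic crystal whose pure shear modulus $G$ tends to zero. Static misfit strains make $\delta G^2$ grow as $\ln(1/G)$, while the Rayleigh coefficients of all three $[110]$ branches grow as $G^{-5/2}$. It follows that $\ln(\Gamma/\varepsilon^2\Omega^4)=\delta G^2/g^2+O(1)$ at frequency $\Omega$, with $g$ given in closed form by macroscopic constants. For the soft branch the law holds uniformly up to the instability, if the moduli are measured on the scale of the wavelength.
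\end{abstract}
\maketitle

\section{Introduction}
Sound is undamped in a perfect harmonic crystal. Quenched disorder gives a wave of frequency $\Omega$ a finite line width, which follows the Rayleigh law $\Gamma\propto\Omega^4$ at low frequency. In glasses the width reaches the Ioffe-Regel limit, $\pi\Gamma=\Omega$, near the Boson peak. What determines its magnitude is still debated~\cite{review}.

A leading candidate is the heterogeneity of the elastic moduli. Fluctuating elasticity theory treats these as a short-ranged random field, and predicts a damping proportional to their variance~\cite{fet}. With measured local moduli as input, it fails quantitatively~\cite{caroli}. The variance of the shear modulus from sample to sample does better, and reproduces the relative changes of $\Gamma$ in computer glasses~\cite{kapteijns,review,lerner}. A microscopic formula is also available~\cite{szamel}, but it requires the normal modes of each sample.

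Mizuno, Mossa and Barrat observed a much steeper dependence~\cite{mmb}. They increased the size disorder of a soft-sphere crystal until its pure shear modulus vanished and the lattice amorphised~\cite{epl}. Their data follow $\Gamma\propto\exp(\delta G/g_\Gamma)$ and $\Omega^{\rm IR}\propto\exp(-\delta G/g_\Omega)$, and they left the origin of this form open. Similar fits were later made for the thermal conductivity~\cite{prb}. To our knowledge, no exponential law of this kind has been derived.

Here we derive one, for weak size disorder. Several ingredients are classical. The static displacements follow from lattice statics~\cite{kanzaki}, recently developed into a systematic expansion for polydisperse crystals~\cite{ramola}. Such strains scatter phonons through the cubic anharmonicity~\cite{klemens}. At the pure shear instability only the $\langle110\rangle$ directions soften~\cite{cowley}, and compositional disorder is known to produce strain modulations along them~\cite{tweed}. Starting from these facts we: {\em i)} obtain the singular part of the variance of the local moduli; {\em ii)} determine the damping of the three $[110]$ branches; {\em iii)} eliminate the distance to the instability between the two, which gives the exponential law and its constant.

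\section{Results and Discussion}
We consider $N$ atoms of unit mass on a face-centered cubic lattice of density $\rho$, in a periodic box at zero temperature. Atom $i$ has diameter $1+\varepsilon s_i$, where the $s_i=\pm1$ are independent and equally likely. The size ratio is $\lambda=(1-\varepsilon)/(1+\varepsilon)$. Fixing the composition at $50:50$ changes none of our results as $N\to\infty$. A pair has a smooth central energy $v(r,t)$, with $t=\varepsilon(s_i+s_j)/2$, and finitely many neighbor shells interact. The atoms relax to the mechanical equilibrium connected to the lattice.

Let $W(F,t)$ be the energy density of the perfect crystal under a uniform deformation $F$, with uniform $t$, and let $P$ be its pressure. Its bulk, simple shear and pure shear moduli are $K$, $G_s$ and $G\equiv G_p$. We need two further constants. One is the misfit pressure $b=\partial P/\partial t$. The other is the cubic coefficient $C$ in
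\begin{equation}
W(e^{\eta},0)=W(1,0)+G\tr\eta^2+\tfrac13C\tr\eta^3+O(\eta^4),
\label{landau}
\end{equation}
where $\eta$ is diagonal and traceless.

We approach the instability along a continuous family of potentials, labelled by $G\ge0$. At $G=0$ we assume that:
\begin{itemize}
\item[(a)] $K$ and $G_s$ are positive, and $b$ and $C$ are non-zero;
\item[(b)] all phonon frequencies are positive away from the zone center;
\item[(c)] $\gamma>0$ in the dispersion $\rho\Omega^2=Gq^2+\gamma q^4+\dots$ of the slow transverse wave $T_2$ along $[110]$.
\end{itemize}
Nearest-neighbor soft spheres, $v\propto[(1+t)/r]^\ell$, satisfy these conditions as $\ell\downarrow6$ (see the Supporting Information, SI). The simulations of Ref.~\cite{mmb} use $\ell=12$ and a longer cut-off.

The local modulus is the response of the pure shear stress in a cube of side $w$ to a macroscopic pure shear. As in Ref.~\cite{epl}, it includes the affine and the non-affine terms. Its standard deviation is $\delta G$. The width is defined from the self-energy of the averaged phonon propagator, $\Omega\Gamma=|{\rm Im}\,\Sigma|$, which is the convention of the damped harmonic oscillator line shape.

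{\em Throughout, $\delta G^2$ and $\Gamma$ denote the terms of order $\varepsilon^2$ of these quantities, in the limit $N\to\infty$.} We use reduced units. The constants implied by $O(\cdot)$, $\lesssim$ and $\asymp$ (bounded above and below) depend only on the family of potentials. The following results hold for all sufficiently small $G>0$, $q$ and $1/w$, and are derived in the SI.

We begin with the heterogeneity.

\medskip\noindent{\bf Result 1.} {\em Uniformly in $G$ and $w$,}
\begin{equation}
\frac{w^3\,\delta G^2}{\varepsilon^2}=a\ln\frac1{G+w^{-2}}+O(1),
\qquad
a=\frac{C^2b^2}{8\sqrt2\,\pi\rho\,K^{3/2}(K+G_s)^{1/2}} .
\label{variance}
\end{equation}

The logarithm has a geometrical origin. At a small angle $\theta$ from a $\langle110\rangle$ direction, the soft wave has stiffness of order $G+\theta^2$. A size misfit exerts a pressure, and this couples to the wave only through its longitudinal component, of order $\theta$. The static strain is therefore of order $\theta/(G+\theta^2)$, and the integral of its square over the two transverse angles diverges logarithmically. The coefficient $C$ converts this strain into a modulation of the shear modulus.

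We next consider the damping of the soft branch.

\medskip\noindent{\bf Result 2.} {\em For the $T_2$ wave of wave number $q$ along $[110]$, uniformly in $G$ and $q$,}
\begin{equation}
\Gamma\asymp\varepsilon^2\,\frac{q^5}{\Omega}\asymp\varepsilon^2\,\Omega^4\,(G+q^2)^{-5/2}.
\label{soft}
\end{equation}

The static strain is large, so one might expect a stronger singularity. It is prevented by a selection rule: the cubic coupling of three soft waves vanishes at the instability both when they are collinear and when they form an equilateral triangle.

Equations~(\ref{variance}) and~(\ref{soft}) contain the same combination of $G$ and a length. Eliminating it gives our main result.

\medskip\noindent{\bf Exponential law.} {\em Let $w$ be of the order of the wavelength or, more generally, let $G+w^{-2}\asymp G+q^2$. Then the $T_2$ wave obeys}
\begin{equation}
\ln\frac{\Gamma}{\varepsilon^2\Omega^4}=\frac{\delta G^2}{g^2}+O(1),
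\qquad
g^2=\frac{2a\varepsilon^2}{5w^3}
=\frac{\varepsilon^2\,C^2b^2}{20\sqrt2\,\pi\rho\,w^3K^{3/2}(K+G_s)^{1/2}} .
\label{law}
\end{equation}

Both sides diverge as $G$ and $q$ tend to zero, while their difference stays bounded. The constant $g$ is therefore exact, and it contains no adjustable parameter.

The longitudinal ($L$) and fast transverse ($T_1$) waves do not soften. Nevertheless, they follow the same law. We define the Rayleigh coefficient $\mathcal R=\lim_{\Omega\to0}\Gamma/(\varepsilon^2\Omega^4)$.

\medskip\noindent{\bf Result 3.} {\em For the $L$ and $T_1$ waves along $[110]$, $G^{5/2}\mathcal R$ has a finite, positive limit as $G\to0$. Hence $\ln\mathcal R=\delta G^2/g^2+O(1)$ for $w^2G\gtrsim1$, with the same $g$. For $T_1$ the limit involves no third-order elastic constant:}
\begin{equation}
\lim_{G\to0}G^{5/2}\mathcal R_{T_1}
=\frac{\rho^{1/2}\,b^2\,G_s}{8\pi^2K^{3/2}(K+G_s)^{1/2}}\;
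I\!\left(\sqrt{\frac{K}{K+G_s}},\frac1{\sqrt2}\right),
\label{T1}
\end{equation}
{\em where, with $r^2=1+X^2+Y^2$,}
\begin{equation}
I(p_1,p_2)=\int_{\mathbb R^2}\frac{dX\,dY}{r^5}\,
\frac{(X-rp_1)^2}{[1+(X-rp_1)^2+(Y-rp_2)^2]^2}.
\label{I}
\end{equation}

These results differ from both current prescriptions. Suppose first that the moduli are replaced by white noise with the variance~(\ref{variance}), as in fluctuating elasticity. Equation~(\ref{R}) below then gives $\mathcal R\propto G^{-5/2}\ln(1/G)$ for $T_2$, and $\mathcal R\propto G^{-3/2}\ln(1/G)$ for $L$ and $T_1$. The first is too large and the second too small, in each case by a diverging factor. Consider next the sample-to-sample variance. By translation invariance, the first-order change of the modulus of a whole sample is proportional to $\sum_is_i$. At fixed composition this variance has no term of order $\varepsilon^2$, although $\Gamma$ has one. Thus the relation established for glasses~\cite{kapteijns} does not extend to this model.

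The derivation also shows why the law is exponential. The heterogeneity and the damping both measure the distance to the instability, the first through a logarithm and the second through a power. The isotropy of a size defect is essential. If the force dipole of the defects had a pure shear component, the static strain would be of order $1/(G+\theta^2)$. The same integrals would then scale as $\delta G^2\propto G^{-1}$ and $\mathcal R_{T_1}\propto G^{-7/2}$, and the relation would be a power law.

We now return to the fits of Ref.~\cite{mmb}. The exponent in Eq.~(\ref{law}) is quadratic in $\delta G$. Over a limited interval it reduces to the reported form, with $g_\Gamma=g^2/(2\delta G)$. Over a wider one, at fixed $\varepsilon$ and $w$, we predict that $\ln\Gamma$ curves upwards. Extrapolating the Rayleigh law to $\pi\Gamma=\Omega$ gives the frequency
\begin{equation}
(\pi\varepsilon^2\mathcal R)^{-1/3}\asymp\varepsilon^{-2/3}\exp\left(-\delta G^2/3g^2\right),
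\end{equation}
which has the decreasing form reported for $\Omega^{\rm IR}$, with $g_\Omega=3g_\Gamma$. This is only an extrapolation, since the Ioffe-Regel limit itself lies beyond order $\varepsilon^2$. We also note that Eq.~(\ref{soft}) becomes $\Gamma\asymp\varepsilon^2\Omega^{3/2}$ for $G\lesssim q^2$. An exponent close to $1.5$ was measured at the transition~\cite{mmb}, but above $\Omega^{\rm IR}$, so the agreement is only suggestive.

The scope of the results should be kept in mind. They concern the leading order in $\varepsilon$, and we have not bounded the higher orders. At second order, pairs of atoms act as anisotropic defects. We therefore expect, but have not proved, that the logarithm dominates for $\varepsilon^2\ll G/K\ll1$. The simulated transition is not in this regime. There $\varepsilon\simeq0.1$, $G$ is driven to zero by the disorder itself, and the non-affine term dominates $\delta G$~\cite{epl}, whereas our logarithm comes from the affine term. We do not claim to fit those data, and we do not treat the glass.

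\section{Conclusions}
We have derived an exponential relation between sound damping and elastic heterogeneity for a weakly size-disordered crystal near its pure shear instability. The relation is $\Gamma\asymp\varepsilon^2\Omega^4\exp(\delta G^2/g^2)$, with the same explicit $g$ for the three $[110]$ branches. It arises from long-ranged misfit strains, which are absent from theories with short-ranged random moduli. Nearest-neighbor soft spheres with $\ell$ slightly above $6$ offer a direct test, since all the constants in $g$ are known for them in closed form.

\section*{Supporting Information}

\subsection*{S1. Expansion in the misfit}
Sums over $R$ run over the interacting lattice vectors, $\nabla$ acts on the bond vector $r$, and $\Phi=\nabla\nabla v$. We write $s_i=\sum_ks_ke^{ik\cdot x_i}$, so that $\langle|s_k|^2\rangle=1/N$. The same letter denotes a wave vector and its length, and a hat denotes its direction.

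Phases are referred to bond midpoints. The mode $k$ changes $t$ by $\varepsilon s_k\cos(k\cdot R/2)$, and the bond vector by $\varepsilon s_kd_R(k)$. Force balance at first order gives
\begin{equation}
d_R=-2\sin(k\cdot R/2)\,D^{-1}f,\qquad
D=2\sum_R\sin^2(k\cdot R/2)\,\Phi(R),\qquad
f=\tfrac12\sum_R\sin(k\cdot R)\,\partial_t\nabla v(R).
\label{statics}
\end{equation}
At small $k$ we have $\rho f=-bk+O(k^3)$ and $\rho D=\Lambda(k)+O(k^4)$, where $\Lambda$ is the acoustic tensor. Any function of a bond changes by $\varepsilon s_k$ times the action of
\[
\mathcal V_k=\cos(k\cdot R/2)\,\partial_t+d_R(k)\cdot\nabla .
\]

Let $\omega_j(k)^2$ and $e_j(k)$ be the eigenvalues and eigenvectors of $D(k)$. The first-order Hessian couples the wave $(q,e)$ to the wave $(k,e_j)$ with amplitude $\varepsilon s_QT$, where $Q=k-q$ and
\begin{equation}
T=2\sum_R\sin(k\cdot R/2)\sin(q\cdot R/2)\;e_j\cdot[\mathcal V_Q\Phi]\,e .
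\label{T}
\end{equation}
The average of the second-order Hessian only shifts the line. Along $[110]$, mirror symmetry decouples the three polarizations. The width at order $\varepsilon^2$ is therefore
\begin{equation}
\Omega\Gamma=\frac{\pi\varepsilon^2}{\rho}\sum_j\int\frac{d^3k}{(2\pi)^3}\,T^2\,\delta(\omega_j^2-\Omega^2).
\label{golden}
\end{equation}

For the local modulus, let $S={\rm diag}(1,-1,0)$ and $\varsigma(r)=\nabla v\cdot Sr$. We deform the box by $e^{\tau S}$ and let the atoms relax. The local modulus is the derivative at $\tau=0$ of $(8w^3)^{-1}\sum_i\sum_R\varsigma$. Here $i$ runs over the sites of a cube made of conventional cells, so each bond is shared equally between its two atoms. For the perfect crystal this derivative equals $G$, by Eq.~(\ref{landau}).

Let $\chi_w(k)$ be the average of $e^{ik\cdot x_i}$ over the cube. The first-order fluctuation is $\varepsilon\sum_ks_k\chi_w(k)\,m(k)$, where $m=m_A+m_N$ has the affine and non-affine parts
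\begin{align}
m_A&=\frac\rho8\sum_R\cos(k\cdot R/2)\,\mathcal V_k[(Sr\cdot\nabla)\varsigma],\label{mA}\\
m_N&=-\frac\rho8\Big(\sum_R\sin(k\cdot R)\nabla\varsigma\Big)\cdot D^{-1}\Big(\sum_R\sin(k\cdot R/2)\,\mathcal V_k[\Phi Sr]\Big).\label{mN}
\end{align}
Consequently
\begin{equation}
\frac{w^3\delta G^2}{\varepsilon^2}=\frac1\rho\int m^2\,d\mu_w,\qquad
d\mu_w=w^3|\chi_w|^2\frac{d^3k}{(2\pi)^3}.
\label{var}
\end{equation}
By Parseval's identity, $\mu_w$ is a probability measure on the Brillouin zone.

\subsection*{S2. Soft directions and static strain}
The acoustic tensor of a cubic crystal is given by
\begin{equation}
u\cdot\Lambda(k)u=K(u\cdot k)^2+2G\sum_i\left(u_ik_i-\tfrac13u\cdot k\right)^2+G_s\sum_{i<j}(u_ik_j+u_jk_i)^2 .
\label{Lambda}
\end{equation}
Set $G=0$ and look for zeros with $u,k\ne0$. If no component of $k$ vanishes, the ratios $u_i/k_i$ are pairwise opposite, so $u=0$. If two components vanish, again $u=0$. If exactly one vanishes, the other two must have equal modulus. The zeros are thus the twelve directions $n_\alpha$ of type $\langle110\rangle$.

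Let $z_\alpha$ be the cube axis normal to $n_\alpha$. The null polarization is the unit vector $e_\alpha$ normal to both. We write $h_\alpha=e_\alpha\otimes n_\alpha$ for the displacement gradient of this wave. Its symmetric part $\eta_\alpha$ is a permutation of $\tfrac12{\rm diag}(1,-1,0)$.

We surround each $n_\alpha$ by a cone of small fixed aperture, cut off at a small fixed $k_0$. Inside it we set
\[
x=\hat k\cdot e_\alpha,\qquad y=\hat k\cdot z_\alpha,\qquad \theta^2=x^2+y^2,\qquad \Theta=G+k^2+\theta^2 .
\]
For $u=e_\alpha+u_nn_\alpha+u_zz_\alpha$, the form~(\ref{Lambda}) at $\hat k$ is, to leading order,
\[
G+K(u_n+x)^2+G_s\left[(u_n-x)^2+u_z^2+y^2\right].
\]
Its minimum is $G+\kappa x^2+G_sy^2$, and at the minimum $u\cdot\hat k=\nu x$, where
\[
\kappa=\frac{4KG_s}{K+G_s},\qquad \nu=\frac{2G_s}{K+G_s}.
\]

The matrix $\rho D/k^2$ is analytic in $x$, $y$ and $k^2$, and its lowest eigenvalue $M_1$ is simple in the cone. The reflections $x\to-x$ and $y\to-y$ are exact lattice symmetries. Hence $M_1$ is even in $x$ and $y$, while $e_1\cdot f$ is odd in $x$ and even in $y$. Therefore
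\begin{equation}
M_1=(G+\gamma k^2+\kappa x^2+G_sy^2)[1+O(\Theta)],\qquad
\rho\,e_1\cdot f=-bk\nu x\,[1+O(\Theta)].
\label{M1}
\end{equation}
Moreover $M_1-M_1|_{\theta=0}\asymp\theta^2$ and $e_1=e_\alpha+O(\theta)$. By assumption (b), $\omega_j\asymp k$ for the other branches, and for all branches outside the cones.

Inserting these estimates in Eq.~(\ref{statics}) gives
\begin{equation}
d_R=\beta\,h_\alpha R+O(1),\qquad
\beta(k)=\frac{b\nu x}{G+\gamma k^2+\kappa x^2+G_sy^2},\qquad
|\beta|\lesssim\frac\theta\Theta\le\Theta^{-1/2}.
\label{beta}
\end{equation}
The remainder is bounded because $(\theta+\Theta)\beta=O(1)$. Outside the cones $d_R=O(1)$, and we set $\beta=0$. We will use the abbreviation
\begin{equation}
Z=\frac{b^2\nu^2}{\kappa^{3/2}G_s^{1/2}}=\frac{b^2}{2K^{3/2}(K+G_s)^{1/2}} .
\end{equation}

\subsection*{S3. Cubic couplings}
Let $\mathcal A=\partial_F^3W$ at $F=1$. The function $W+P\det F$ is rotation invariant and stress free. With $F=1+h$, $\eta={\rm sym}\,h$ and $E=\eta+h^Th/2$, its expansion is therefore $\frac12E:B:E+\frac16B_3[E,E,E]+\dots$ up to a constant. Here $B$ is the cubic tensor with moduli $K$, $G$ and $G_s$.

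The third derivative of the determinant vanishes on three rank-one matrices $u\otimes n$ with coplanar vectors $n$. By linearity, it also vanishes when two of its arguments are the same rank-one matrix. In both cases
\begin{equation}
\mathcal A[h_1,h_2,h_3]=B_3[\eta_1,\eta_2,\eta_3]+\sum_{\rm cyclic}(B\eta_1):(h_2^Th_3).
\end{equation}
On diagonal traceless strains $B\eta=2G\eta$, and Eq.~(\ref{landau}) gives $B_3[\eta_1,\eta_2,\eta_3]=(2C-12G)\tr(\eta_1\eta_2\eta_3)$. For three coplanar soft directions we obtain
\begin{equation}
\mathcal A[h_\alpha,h_{\alpha'},h_{\alpha''}]=2C\tr(\eta_\alpha\eta_{\alpha'}\eta_{\alpha''})+O(G).
\label{rule}
\end{equation}
The trace vanishes if the three directions lie on one line. It also vanishes if they are the sides of an equilateral triangle, because each diagonal entry is then zero in one of the factors. It equals $\pm1/8$ if two directions lie on one line and the third makes an angle of $60^\circ$ with that line.

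For an arbitrary $h$, the same formula gives
\begin{equation}
U_\alpha(h)\equiv\mathcal A[h_\alpha,h_\alpha,h]=B_3[\eta_\alpha,\eta_\alpha,\eta]+n_\alpha\cdot(B\eta)\,n_\alpha+O(G).
\label{U}
\end{equation}
The first term depends only on the diagonal of $\eta$, by invariance under the coordinate reflections.

\subsection*{S4. Derivation of Result 1}
Outside the cones $m=O(1)$, so this region contributes $O(1)$ to Eq.~(\ref{var}).

Inside a cone, we insert Eq.~(\ref{beta}) in Eq.~(\ref{mA}). The coefficient of $\beta$ is, up to $O(k^2)$, the derivative of $\frac14\partial_\tau^2W(e^{\tau S}F)|_{\tau=0}$ with respect to $F$ along $h_\alpha$. By reflection symmetry only the diagonal of $h_\alpha$ contributes, and Eq.~(\ref{landau}) gives $\frac12C\tr(\eta_\alpha S^2)$. Thus $m_A=\pm\frac14C\beta+O(1)$ in the eight cones whose axes are not normal to $[001]$. In the other four, $m_A=O(1)$.

In Eq.~(\ref{mN}), the linear term of the first bracket is proportional to the pure shear stress produced by a uniform strain, and hence to $G$. This bracket is therefore $O(k(G+k^2))$. The second bracket is $O(k\Theta^{-1/2})$, and $\|D^{-1}\|\lesssim1/(k^2\Theta)$. It follows that
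\[
|m_N|\lesssim(G+k^2)\,\Theta^{-3/2}.
\]
The angular integrals of $|\beta|$, $m_N^2$ and $|\beta m_N|$ are thus bounded, uniformly in $k$ and $G$.

In the cones, $|\chi_w|^2=[1+O(k^2)]\prod_i\sinc^2(wk_i/2)$, where $\sinc u=\sin u/u$. Two components of $k$ are of order $k$ there, so
\[
|\chi_w|^2\lesssim(1+wk)^{-4},\qquad
\left||\chi_w|^2-\sinc^4\frac{wk}{2\sqrt2}\right|\lesssim\frac{\min(1,wk\theta)+k^2}{(1+wk)^4}.
\]
The first bound shows that all terms of $m^2$ other than $C^2\beta^2/16$ contribute $O(1)$. The second allows us to replace $|\chi_w|^2$ by its value on the axis. Indeed $\beta^2\lesssim(k^2+\theta^2)^{-1}$, so the error is at most of order
\[
\int_0^\infty\frac{u^2\ln(2+u)}{(1+u)^4}\,du<\infty,\qquad u=wk .
\]

The remaining angular and radial integrals are
\[
\int\beta^2\,dx\,dy=\frac\pi2Z\ln\frac1{G+k^2}+O(1),\qquad
\int_0^\infty\frac{u^2du}{(2\pi)^3}\sinc^4\frac{u}{2\sqrt2}=\frac1{\sqrt2\,\pi^2}.
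\]
Finally, $|\ln(G+k^2)-\ln(G+w^{-2})|\le2|\ln u|$, which is integrable with this weight. The cut-off at $u=wk_0$ costs $O(w^{-1}\ln w)$. We obtain Eq.~(\ref{variance}), with
\[
a=\frac1\rho\times8\times\frac{C^2}{16}\times\frac{\pi Z}2\times\frac1{\sqrt2\,\pi^2}.
\]

\subsection*{S5. Derivation of Result 2}
Let the incident direction be $n_0$, with gradient $h_0$. We put $c^2=G+q^2$, so that $\Omega\asymp qc$ with $c$ small. By Eq.~(\ref{golden}), we must show that the integral of $T^2$ over the resonant surface $\omega_j(k)=\Omega$, with measure $d^3k\,\delta(\omega_j^2-\Omega^2)$, is of order $q^5$.

{\em The resonant surface.} On the upper branches and outside the cones, $k\asymp qc$, and the measure is $O(qc)$. There $Q\asymp q$, so $|\beta(Q)|\lesssim1/c$ and $|T|\lesssim kq/c\lesssim q^2$.

The rest of the surface consists of twelve needles, one in each cone. By Eq.~(\ref{M1}), on each needle $k\le q$ and $k\theta\lesssim qc$. Since $\partial_\theta M_1\asymp\theta$, the measure is $\asymp dk\,d\phi$, where $\phi$ is the azimuth. The total measure is therefore of order $q$.

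Let $k$ lie on needle $\alpha$. Let $\theta_Q$ be the angle of $Q$ from the axis $n_{\alpha'}$ of the cone that contains it, if there is one. Equations~(\ref{T}) and~(\ref{beta}) give
\begin{equation}
T=\frac{kq}\rho\Big\{\beta(Q)\big(\mathcal A[h_{\alpha'},h_\alpha,h_0]+O(\theta+q^2)\big)+O(1)\Big\}.
\label{Tneedle}
\end{equation}
Hence $|T|\lesssim q^2$ whenever $|\beta(Q)|\lesssim1/c$ and Eq.~(\ref{rule}) applies with a vanishing trace.

{\em Upper bound for $n_\alpha\ne n_0$.} Here $Q\asymp q$, so $|\beta(Q)|\lesssim1/c$. If $n_\alpha=-n_0$, the three directions are collinear and $|T|\lesssim q^2$.

Otherwise, $\hat Q$ lies close to the arc that joins the direction of $n_\alpha-n_0$ to $-n_0$. This arc is at most $60^\circ$ long, and distinct soft directions are at least $60^\circ$ apart. There are thus only two possibilities for $n_{\alpha'}$. The first is $n_\alpha-n_0$, when this is a unit vector. It completes an equilateral triangle, so the trace vanishes. The second is $-n_0$. Then $\theta_Q\gtrsim k/q$, so that $k|\beta(Q)|\lesssim q$. In both cases $|T|\lesssim q^2$.

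{\em Upper bound for $n_\alpha=n_0$.} For $k\le q/2$ we have $Q\asymp q$ and the three directions are collinear, so $|T|\lesssim q^2$. For $k>q/2$ we put $\sigma^2=1-k/q$. The resonance condition gives $\theta\asymp c\sigma$. The components of $Q$ along and across $n_0$ are then $|Q_\parallel|\asymp q\sigma^2$ and $Q_\perp\asymp qc\sigma$.

Fix a large constant $A$. For $\sigma\ge Ac$, the vector $Q$ lies in the cone around $-n_0$, with $\theta_Q\asymp c/\sigma\gtrsim c$. Hence $|\beta(Q)|\lesssim1/c$, the trace vanishes, and again $|T|\lesssim q^2$.

There remains the tip of the needle, $\sigma<Ac$, where we use $|T|\lesssim q^2(1+|\beta(Q)|)$. On the tip, $\omega_1^2$ has a longitudinal derivative of order $qc^2$ and a positive transverse Hessian of order one. Its mixed and longitudinal second derivatives are small. The tip is therefore a convex graph $Q_\parallel=-H(Q_\perp)$. The function $H$ and its gradient vanish at the origin, its Hessian is of order $1/(qc^2)$, and $Q\le Q_m\asymp qc^2$.

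By convexity, each direction $\hat Q$ occurs at most once. The surface measure is $\asymp d^2Q_\perp/(qc^2)$, and the element of solid angle is
\[
d\hat Q=\frac{Q_\perp\cdot\nabla H-H}{Q^3}\,d^2Q_\perp\asymp\frac{d^2Q_\perp}{Q\,qc^2}.
\]
Thus the surface measure is $\asymp Q\,d\hat Q$. Since $Q/(\theta_Q^2+G+Q^2)^{1/2}$ increases with $Q$, and $G+Q_m^2\gtrsim c^6$,
\[
Q\beta(Q)^2\lesssim\frac{Q}{\theta_Q(\theta_Q^2+G+Q^2)^{1/2}}\lesssim\frac{qc^2}{\theta_Q(\theta_Q+c^3)} .
\]
The integral of this over $\hat Q$ is $O(qc^2\ln(1/c))$, which is $O(q)$. The tip therefore contributes $O(q^5)$, as do all the other regions.

{\em Lower bound.} Take $n_0=(1,1,0)/\sqrt2$ and $n_\alpha=(1,0,1)/\sqrt2$. Restrict $k$ to $[\zeta q,2\zeta q]$, with $\zeta$ small and fixed, and let $c\ll\zeta$. Then $Q$ lies in the cone around $-n_0$. Its coordinates there satisfy $|x|\asymp\theta_Q\asymp\zeta$, because $|n_\alpha\cdot e_0|=1/2$. Since $b\ne0$, it follows that $|\beta(Q)|\asymp1/\zeta$.

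By Eq.~(\ref{rule}), the coefficient of $\beta$ in Eq.~(\ref{Tneedle}) is $\pm C/4+O(c/\zeta)$. As $C\ne0$, this term dominates the $O(1)$ remainder for small $\zeta$. Thus $|T|\gtrsim q^2$ on a set of measure $\asymp\zeta q$. This proves $\Omega\Gamma\asymp\varepsilon^2q^5$, and Eq.~(\ref{soft}) follows from $\Omega\asymp qc$.

\subsection*{S6. Derivation of Result 3}
Fix $G>0$, and consider an incident wave with direction $n$, polarization $e$ and stiffness $M=e\cdot\Lambda(n)e$. As $\Omega\to0$, $d_R(Q)$ tends to $\xi(\hat Q)R$, where
\[
\xi(\hat Q)=b\,[\Lambda(\hat Q)^{-1}\hat Q]\otimes\hat Q
\]
is bounded. Let $M_j(n')$ be the eigenvalues of $\Lambda(n')$, and put $h=e\otimes n$ and $h'=e_j\otimes n'$. The radial integration in Eq.~(\ref{golden}) gives
\begin{equation}
\mathcal R=\frac{\rho^{1/2}}{16\pi^2M}\sum_j\int\frac{dn'}{M_j(n')^{5/2}}
\Big(\partial_t\partial_F^2W[h',h]+\mathcal A[\xi(\hat Q),h',h]\Big)^2,
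\label{R}
\end{equation}
where $\hat Q$ is the direction of $n'-(M_j/M)^{1/2}n$.

Now let $G\to0$, with $M$ bounded away from zero. Equation~(\ref{beta}) at $k=0$ shows that the bracket is $O(G^{-1/2})$ everywhere. The upper branches and the directions outside the cones therefore contribute $O(1/G)$.

In cone $\alpha$ we set $X=x\sqrt{\kappa/G}$ and $Y=y\sqrt{G_s/G}$. Then $M_1\asymp Gr^2$, and $M_1/G\to r^2$ at fixed $X$ and $Y$. The scaled coordinates of $\hat Q$ tend to $(X,Y)-rp_\alpha$, where
\[
p_\alpha=\left(\sqrt{\kappa/M}\;n\cdot e_\alpha,\ \sqrt{G_s/M}\;n\cdot z_\alpha\right).
\]
After multiplication by $G^{5/2}$, the integrand in the variables $X,Y$ is bounded by a constant times $r^{-5}$. Dominated convergence and Eq.~(\ref{beta}) give
\begin{equation}
\lim_{G\to0}G^{5/2}\mathcal R=\frac{\rho^{1/2}Z}{16\pi^2M}\sum_{\alpha=1}^{12}U_\alpha(h)^2\,I(p_\alpha).
\label{hard}
\end{equation}
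The integral $I$ of Eq.~(\ref{I}) is positive and even in each argument.

For $T_1$ we have $n=(1,1,0)/\sqrt2$, $e=(0,0,1)$ and $M=G_s$. The strain is off-diagonal, so Eq.~(\ref{U}) reduces to $U_\alpha=2G_s(e\cdot n_\alpha)(n\cdot n_\alpha)$. This vanishes in four cones and equals $\pm G_s/\sqrt2$ in the other eight. In those eight, $|n\cdot e_\alpha|=1/2$ and $|n\cdot z_\alpha|=1/\sqrt2$. Equation~(\ref{T1}) follows.

For $L$ we have $h=n\otimes n$. By Eq.~(\ref{U}), the values of $U_\alpha$ for the directions $[110]$ and $[1\bar10]$ differ by $2G_s$. At least one of them is non-zero, so the limit~(\ref{hard}) is positive.

\subsection*{S7. Nearest-neighbor soft spheres}
Let $v_1$ be the energy of one bond in the perfect lattice. Summing over the twelve neighbors gives, in units of $\rho v_1$,
\[
P=2\ell,\quad K=\tfrac23\ell(\ell+3),\quad G_s=\tfrac12\ell(\ell-2),\quad G=\tfrac14\ell(\ell-6),\quad b=2\ell^2,\quad C=\tfrac18\ell^2(\ell+18).
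\]
The values of $G$ and $C$ follow by expanding
\[
W(e^\eta,0)=2\rho v_1\sum_{i<j}\left[\tfrac12(e^{2\eta_i}+e^{2\eta_j})\right]^{-\ell/2}.
\]
Assumption (a) holds at $\ell=6$, where $a=1458\sqrt6\,\rho v_1^2/\pi$.

To check (b) and (c), we choose the unit of length so that the neighbors are of type $(1,1,0)$. Put $\mathsf s_i=\sin(k_i/2)$ and $\mathsf c_i=\cos(k_i/2)$, and define
\[
p=(\mathsf s_1\mathsf c_2\mathsf c_3,\ \mathsf c_1\mathsf s_2\mathsf c_3,\ \mathsf c_1\mathsf c_2\mathsf s_3),\qquad
\tilde p=(\mathsf c_1\mathsf s_2\mathsf s_3,\ \mathsf s_1\mathsf c_2\mathsf s_3,\ \mathsf s_1\mathsf s_2\mathsf c_3).
\]
For every neighbor, $\sin^2(k\cdot R/2)=(p\cdot R)^2+(\tilde p\cdot R)^2$. Hence
\[
\rho D(k)=4\left[\Lambda(p)+\Lambda(\tilde p)\right].
\]
At $\ell=6$, both terms are non-negative by Eq.~(\ref{Lambda}). A common null vector requires $p$ and $\tilde p$ to lie on the same $\langle110\rangle$ line. By symmetry we may assume $p_3=\tilde p_3=0$, $|p_1|=|p_2|$ and $|\tilde p_1|=|\tilde p_2|$.

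If $\mathsf s_3=0$, these conditions force $\mathsf s_1=\mathsf s_2=0$. If $\mathsf s_3\ne0$, they force $\mathsf c_1=\mathsf c_2=\mathsf c_3=0$. In both cases $k$ is a reciprocal lattice vector, which proves (b). Along $[110]$ we have $\tilde p=(0,0,\mathsf s_1^2)$, so $\rho\Omega^2=4G_s\mathsf s_1^4$ for the $T_2$ wave at $\ell=6$. This proves (c).

\end{document}
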